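\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,textcomp}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem*}{Main Theorem}
\newtheorem*{corollary*}{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Fut}{\operatorname{Fut}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\EE}{\mathsf{E}}
\newcommand{\MM}{\mathsf{M}}
\newcommand{\scal}{\mathsf{s}}
\newcommand{\No}{\textnumero\,}

\title{Constant scalar curvature K\"ahler metrics on smooth Fano threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which smooth Fano threefolds of Picard rank at least two carry a K\"ahler metric of constant scalar curvature.
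It follows that a general member of any of the 105 deformation families carries such a metric exactly when its automorphism group is reductive.
\end{abstract}

\maketitle

\section{Introduction}
\label{section:intro}

Let $X$ be a smooth complex Fano variety. A problem going back to Calabi asks whether $X$ carries a K\"ahler metric of constant scalar curvature (cscK).
By the theorem of Matsushima and Lichnerowicz \cite{Mat,Lich}, this is possible only if $\Aut(X)$ is reductive.
For surfaces, Tian proved that reductivity is also sufficient, and that the metric can be found in $c_1(X)$, where it is K\"ahler--Einstein \cite{Tian}.

For threefolds, most work concerns the class $c_1(X)$, in which existence is equivalent to K-polystability \cite{CDS}.
By \cite{Book}, the general member is K\"ahler--Einstein in 78 of the 105 deformation families, and reductivity is no longer sufficient.
Much less is known about the rest of the K\"ahler cone.
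Sektnan and Tipler found cscK metrics in classes near $c_1(X)$ on K\"ahler--Einstein Fano threefolds \cite{ST}, but we know of no earlier example of a cscK Fano threefold that has no K\"ahler--Einstein metric.
In this paper, we settle the existence problem for all smooth Fano threefolds whose K\"ahler cone is more than a ray.

\begin{maintheorem*}
A smooth Fano threefold $X$ of Picard rank at least two admits a cscK metric if and only if $\Aut(X)$ is reductive and $X$ does not appear in Table~\ref{table:exceptions}.
\end{maintheorem*}

We label the families as Mori and Mukai do, and take their descriptions from \cite{IP,Book}. The threefolds with non-reductive automorphism group are listed in \cite{CPS}.
They fill 22 families, and there are four more of them, one in each of Families \No1.10, \No2.21, \No2.26, \No3.13.
In Picard rank one every cscK metric is K\"ahler--Einstein, and we add nothing to what is known; general members of these families are K\"ahler--Einstein by \cite{Book}.
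Since Table~\ref{table:exceptions} contains only special members, we obtain a three-dimensional counterpart of Tian's theorem.

\begin{corollary*}
A general member of a deformation family of smooth Fano threefolds admits a cscK metric if and only if its automorphism group is reductive. This happens for exactly 83 families.
\end{corollary*}

The five of these families that have no K\"ahler--Einstein member are
\begin{equation}
\label{equation:five}
\text{\No2.23,\quad \No2.26,\quad \No3.14,\quad \No4.5,\quad \No5.2.}
\end{equation}
In the last three, the K\"ahler classes we find need not be rational.
Family \No2.23 shows both kinds of behaviour. All its members have finite automorphism groups and are K-unstable with respect to $-K_X$.
The general ones are cscK, while those in Table~\ref{table:exceptions} are K-unstable for every polarisation.

\begin{table}[ht]
\caption{The exceptions in the Main Theorem}
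\label{table:exceptions}
\begin{center}
\renewcommand\arraystretch{1.35}
\begin{tabular}{|p{2.9cm}|p{11.2cm}|c|}
\hline
\textbf{Family} & \textbf{Exceptional members} & \textbf{Section}\\
\hline\hline
\No2.20 & the pencil of binary quartics defined in \S\,\ref{subsection:2-20} has vanishing orders $(1,3)$ at exactly one point of $\PP^1$ & \S\,\ref{subsection:smooth-1}\\
\hline
\No2.21 & the binary quartic defined in \S\,\ref{subsection:2-21} is equivalent to $x^4$, $x^3y$ or $x^2(x^2+y^2)$ & \S\,\ref{subsection:smooth-1}\\
\hline
\No2.22, \No3.5, \No3.8, \No3.12, \No4.13 & the map $\PP^1\to\PP^1$ defined in \S\,\ref{subsection:graphs} is totally ramified at exactly one point & \S\,\ref{subsection:smooth-1}\\
\hline
\No2.23 & blow-ups of a quadric along an elliptic quartic that lies on a singular hyperplane section & \S\,\ref{subsection:2-23}\\
\hline
\No2.24 & $\{(u^2+vw)x+(v^2+\delta uw)y+w^2z=0\}\subset\PP^2\times\PP^2$, with $\delta\in\{0,1\}$ & \S\,\ref{subsection:smooth-2}\\
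\hline
\No3.10 & blow-ups of $\{w^2+xy+zt+q=0\}\subset\PP^4$ along the conics $\{x=y=0\}$ and $\{z=t=0\}$, where $q=xt+xz$, or $q=a(xt+yz)+xz$ with $a\ne\pm1$ & \S\,\ref{subsection:smooth-2}\\
\hline
\end{tabular}
\end{center}
\end{table}

\subsection*{Structure of the proof}

Let $X$ have Picard rank at least two. Suppose that $\Aut(X)$ is reductive and that $X$ is not K\"ahler--Einstein.
By \cite{Book,BL2,CDF,CFKO,CFKP,CP,Den}, the threefold $X$ belongs to one of the families \eqref{equation:five}, or is a member of Family \No2.22, \No2.24, \No3.10, \No3.12 or \No4.13 listed in Table~\ref{table:exceptions}, or belongs to one of
\begin{equation}
\label{equation:rest}
\text{\No2.5,\quad \No2.9--2.17,\quad \No2.19--2.21,\quad \No3.2,\quad \No3.5--3.8,\quad \No3.11.}
\end{equation}
Many members of the families \eqref{equation:rest} are known to be K\"ahler--Einstein, but we treat all of them. The Main Theorem is then the sum of the following four steps.

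\medskip\noindent
\textbf{(1) Blow-ups along balanced centres.}
We give a criterion for the blow-up of a cscK threefold to be cscK in classes that make the exceptional divisors small.
Such results are due to Arezzo and Pacard for points \cite{AP}, to Seyyedali and Sz\'ekelyhidi in codimension at least three \cite{SS},
and to Boucksom, Jonsson and Trusiani for centres preserved by a maximal torus \cite{BJT}.
Most of our centres are curves that no torus preserves, so we prove the version we need in Section~\ref{section:blow-up}.
There we apply it to Families \No2.26, \No3.14, \No4.5, and we also treat Family \No5.2.

\medskip\noindent
\textbf{(2) Existence via Chow stability.}
For a single curve, the criterion becomes a question in invariant theory.
In Section~\ref{section:Chow}, we use this to find cscK metrics on all non-exceptional members of Family \No2.23 and of the families \eqref{equation:rest} other than \No3.2.

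\medskip\noindent
\textbf{(3) Non-existence via degenerations.}
In Section~\ref{section:degenerations}, for each threefold in Table~\ref{table:exceptions}, we give one degeneration that violates K-polystability for all polarisations at once.

\medskip\noindent
\textbf{(4) Estimates of the stability threshold.}
Members of Family \No3.2 are not blow-ups of smooth Fano threefolds.
In Section~\ref{section:3-2}, we show that they are K\"ahler--Einstein by removing the generality assumption from a theorem of Belousov and Loginov \cite{BL}.

\section{Blow-ups along balanced centres}
\label{section:blow-up}

We normalise $dd^c$ by the Poincar\'e--Lelong formula. For a volume form $\Omega$, set $\Ric\Omega=-dd^c\log\Omega$.
Let $\omega$ be a K\"ahler form of volume $V$ on a smooth projective threefold without holomorphic $1$-forms.
We write $\scal(\omega)=\operatorname{tr}_\omega\Ric(\omega^3)$ for its scalar curvature, $\bar\scal$ for the average of $\scal(\omega)$, and $\omega_\varphi=\omega+dd^c\varphi$.
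For a closed $(1,1)$-form $\eta$, set
$$
\EE(\varphi)=\frac14\sum_{p=0}^3\int\varphi\,\omega_\varphi^p\,\omega^{3-p},\qquad
\EE^\eta(\varphi)=\sum_{p=0}^2\int\varphi\,\eta\,\omega_\varphi^p\,\omega^{2-p}.
$$
The functional $\EE$ is increasing and concave, and $\EE^\eta$ is increasing if $\eta\geqslant0$. Up to an additive constant that depends on $\Omega$, the Mabuchi functional is
$$
\MM(\varphi)=\int\log\Big(\frac{\omega_\varphi^3}{\Omega}\Big)\omega_\varphi^3-\EE^{\Ric\Omega}(\varphi)+\bar\scal\,\EE(\varphi).
$$
These functionals extend to the space $\mathcal E^1$ of finite energy potentials, which carries the metric $d_1$ of \cite{Dar}.
Recall that $d_1(\varphi,\psi)=\EE(\psi)-\EE(\varphi)$ if $\varphi\leqslant\psi$, and that $\int|\varphi|\omega^3\leqslant Cd_1(0,\varphi)$ with an absolute constant $C$.
We use basic pluripotential theory as in \cite{GZ}, together with the following facts.
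\begin{itemize}
\item Along geodesics, $\EE$ is affine and $\MM$ is convex \cite{BB,BDL1}.
\item If $\omega$ is cscK, then the minimisers of $\MM$ on $\mathcal E^1$ are the potentials of the metrics $g^*\omega$ with $g\in\Aut^0$ \cite{BB,BDL2}.
\item Let $T$ be a maximal compact torus in $\Aut^0$ that preserves $\omega$. Suppose that the Futaki character of $[\omega]$ vanishes, and that $\MM$ is \emph{coercive}:
there are $\delta,C>0$ with $\MM(\varphi)\geqslant\delta\, d_1(\varphi,T_\C\cdot0)-C$ for all $T$-invariant K\"ahler potentials with $\EE(\varphi)=0$. Then $[\omega]$ contains a cscK metric \cite{CC,He}.
\end{itemize}

We write $\Fut_X\equiv0$ if the Futaki character of every K\"ahler class on $X$ vanishes. These characters are invariant under automorphisms that act trivially on $H^2(X,\mathbb R)$.
So, as in \cite{ST}, we have $\Fut_X\equiv0$ if $\Aut^0(X)$ is semisimple, or if it is a torus and no non-trivial character of it is invariant under such automorphisms.

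The next lemma lets us work with test metrics whose scalar curvature is controlled only from below.

\begin{lemma}
\label{lemma:subslope}
Let $u$ be a K\"ahler potential with $\scal(\omega_u)\geqslant\bar\scal-\kappa$. Then every $\varphi\in\mathcal E^1$ satisfies
$$
\MM(\varphi)\geqslant\MM(u)-\kappa\big(V\sup(\varphi-u)-\EE(\varphi)+\EE(u)\big).
$$
\end{lemma}

\begin{proof}
By \cite{BDL1}, we can approximate $\varphi$ in $d_1$ by K\"ahler potentials along which $\MM$ converges, so we may assume that $\varphi$ is a K\"ahler potential.
Let $\dot u$ be the initial velocity of the geodesic from $u$ to $\varphi$, and let $m=\sup(\varphi-u)$.
Then $\dot u\leqslant m$ and $\int\dot u\,\omega_u^3=\EE(\varphi)-\EE(u)$. The slope inequality of \cite{BB} gives
$$
\MM(\varphi)-\MM(u)\geqslant\int\big(\bar\scal-\scal(\omega_u)\big)\dot u\,\omega_u^3=\int\big(\scal(\omega_u)-\bar\scal\big)(m-\dot u)\,\omega_u^3\geqslant-\kappa\int(m-\dot u)\,\omega_u^3,
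$$
as required.
\end{proof}

From now on, $Y$ is a smooth Fano threefold with a cscK metric $\omega$, and $G=\Aut^0(Y)$.
Let $\mathfrak h_\omega$ be the space of real functions of mean zero with holomorphic gradient.
The group $G$ is the complexification of its subgroup of isometries. Hence every cscK metric in $[\omega]$ is $\exp(\nabla h)^*\omega$ for a unique $h\in\mathfrak h_\omega$.
Let $\mathcal P$ be the set of potentials $\psi$ of these metrics, normalised by $\EE(\psi)=0$.

Let $Z_1,\ldots,Z_m$ be disjoint smooth irreducible subvarieties of $Y$ of codimensions $k_i\in\{2,3\}$.
Let $\pi\colon X\to Y$ be the blow-up of their union $Z$, with exceptional divisors $E_i$. For $\mathbf a=(a_1,\ldots,a_m)\in\mathbb R^m_{>0}$, set
$$
\mu_{\mathbf a}(h)=\sum_i a_i\int_{Z_i}h\,\omega^{3-k_i}\quad(h\in\mathfrak h_\omega),\qquad
\Psi_{\mathbf a}(\psi)=\sum_i a_i\EE_{Z_i}(\psi)\quad(\psi\in\mathcal P).
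$$
Here $\EE_{Z_i}(\psi)$ is $\frac12\int_{Z_i}\psi(\omega+\omega_\psi)$ for a curve, and $\psi(Z_i)$ for a point. Thus $\mu_{\mathbf a}$ is the differential of $\Psi_{\mathbf a}$ at $0$.
We call $\omega$ \emph{$\mathbf a$-balanced} if $\mu_{\mathbf a}=0$.

If $g_x=\exp(x\nabla h)$, integration by parts gives
$$
\frac{d}{dx}\int_{g_x(Z_i)}h\,\omega^{3-k_i}=\int_{g_x(Z_i)}\big|(\nabla h)^\perp\big|^2\omega^{3-k_i}.
$$
So $\Psi_{\mathbf a}$ is convex along the path $g_x^*\omega$, and strictly convex unless $\nabla h$ is tangent to $Z$.
Suppose that $\omega$ is $\mathbf a$-balanced. Then polar decomposition shows that $\Aut^0(X)$, the connected stabiliser of $Z$ in $G$, is the complexification of a group of isometries of $\omega$.
Choose a maximal compact torus $T\subset\Aut^0(X)$ that preserves $\omega$. We claim that
\begin{equation}
\label{equation:minimum}
\text{if $\psi\in\mathcal P$ is $T$-invariant and $\Psi_{\mathbf a}(\psi)\leqslant0$, then $\omega_\psi=g^*\omega$ for some $g\in T_\C$.}
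\end{equation}
Indeed, write $\omega_\psi=\exp(\nabla h)^*\omega$. Then $h$ is $T$-invariant by uniqueness, $\nabla h$ is tangent to $Z$ by convexity, and $\nabla h\in\operatorname{Lie}T_\C$ by maximality of $T$.

Let $D\scal$ denote the linearisation of the scalar curvature. For the flat metric $dd^c(|z|^2+|w|^2)$ on $\C^k_z\times\C^{3-k}_w$, it is $-\Delta^2$.
Set $\Gamma_2(\sigma)=\log\sigma$ and $\Gamma_3(\sigma)=-1/\sigma$. Then $-\Delta^2\Gamma_k(|z|^2)=c_k\delta_{\{z=0\}}$ for constants $c_k>0$. Consider classes
$$
\alpha_j=\pi^*[\omega]-\sum_it_{ij}[E_i],\qquad t_{ij}>0.
$$
We say that they \emph{shrink in the direction $\mathbf a$} if there are positive numbers $\varepsilon_j\to0$ such that $c_{k_i}t_{ij}^{k_i-1}/\varepsilon_j\to a_i$ for every $i$.

\begin{theorem}
\label{theorem:blow-up}
Suppose that $\omega$ is $\mathbf a$-balanced, that the classes $\alpha_j$ shrink in the direction $\mathbf a$, and that their Futaki characters vanish.
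Then $\alpha_j$ contains a cscK metric for $j\gg0$.
\end{theorem}

We need two lemmas. Call a smooth function $\rho_i$ on $Y$ \emph{adapted} to $Z_i$ and to a given K\"ahler metric if it is positive off $Z_i$, equals $1$ outside a small neighbourhood of $Z_i$, and near $Z_i=\{z=0\}$ has the form $\sum h_{pq}z_p\bar z_q$,
where $(h_{pq})$ is a smooth Hermitian matrix that restricts to the induced metric on the normal bundle.
Such functions exist by a partition of unity, also in smooth families, and can be averaged over compact groups of isometries preserving $Z_i$.

Fix functions $\rho_i$ adapted to $\omega$. The forms $\theta_i=[E_i]-dd^c\log\rho_i$ are smooth on $X$, and $\theta_i\leqslant C\pi^*\omega$. For $j\gg0$, the forms
$$
\omega_j=\pi^*\omega-\sum_it_{ij}\theta_i\in\alpha_j
$$
are K\"ahler, and $\omega_j\geqslant(1-o(1))\pi^*\omega$. We write $\EE_j$, $\MM_j$, $\bar\scal_j$ for the objects attached to $\omega_j$, and we regard functions on $Y$ as functions on $X$.

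The first lemma provides test metrics. As in \cite{AP,SS}, they are modelled on the Burns--Simanca metric; see also \cite{MY} for control of the scalar curvature on blow-ups.

\begin{lemma}
\label{lemma:test}
Suppose that the $\alpha_j$ shrink in the direction $\mathbf a$. For every $\psi\in\mathcal P$ and $j\gg0$, there is an $\omega_j$-K\"ahler potential $u_j(\psi)$ with $\EE_j(u_j(\psi))=0$ such that:
\begin{enumerate}
\item $u_j(\psi)\to\psi$ uniformly;
\item the scalar curvature of $\omega_j+dd^cu_j(\psi)$ is at least $\bar\scal_j-C_\psi\varepsilon_j$;
\item $\MM_j(u_j(\psi))-\MM_j(u_j(0))=\varepsilon_j\Psi_{\mathbf a}(\psi)+o(\varepsilon_j)$.
\end{enumerate}
If $\omega$, $\psi$ and the $\rho_i$ are invariant under a compact torus, then so is $u_j(\psi)$.
Moreover, if $h\in\mathfrak h_\omega$ and $\nabla h$ is tangent to $Z$, then $\Fut_{\alpha_j}(\nabla h)/\varepsilon_j\to\mu_{\mathbf a}(h)$, up to a universal non-zero factor.
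\end{lemma}

\begin{proof}
\emph{Step 1: the model.}
Fix $k\in\{2,3\}$ and put $\sigma=|z|^2$ on $\C^k$. For a K\"ahler form $dd^c\Phi(\sigma)$, set $\tau=\sigma\,d\Phi/d\sigma$, and view $v=\sigma\,d\tau/d\sigma$ as a function of $\tau$.
With primes denoting $d/d\tau$, the scalar curvature is
$$
\tau^{1-k}\big(k(k-1)\tau^{k-2}-(\tau^{k-1}v)''\big).
$$
The Burns--Simanca metric on the blow-up of the origin is the scalar-flat metric with $\tau^{k-1}v=\tau^k-(k-1)\tau+k-2$, where $\tau\geqslant1$.
Its potential is $\sigma+f(\sigma)$. For $k=2$, we have $f=\log\sigma$.
For $k=3$, the function $f-\log\sigma$ is smooth on $[0,\infty)$, and $f=-1/\sigma+\cdots$ is a power series in $1/\sigma$ near infinity.

Adding a function $b$ to the potential changes $v$ by $v^2b''$, to first order. Let $b$ be the solution of
$$
\tau^{k-1}v^2b''=-(\tau-1)^2\tau^{-3/4}
$$
that equals $\tau^{9/4-k}$ times a power series in $1/\tau$ near infinity. Since $v$ has a simple zero at $\tau=1$, we can regard $b$ as a smooth function of $\sigma\in[0,\infty)$. At the Burns--Simanca metric,
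\begin{equation}
\label{equation:barrier}
D\scal(b)=\tau^{1-k}\big((\tau-1)^2\tau^{-3/4}\big)''=\frac{\tau^{1/4-k}}{16}\Big(5+\frac6\tau+\frac{21}{\tau^2}\Big)>0.
\end{equation}

\emph{Step 2: the estimate.}
Choose functions $\rho_i'$ adapted to $\omega_\psi$, and set
$$
u_j(\psi)=\psi+\sum_i\Big(t_{ij}f(\rho_i'/t_{ij})+t_{ij}^{5/4}b(\rho_i'/t_{ij})-t_{ij}\log\rho_i\Big)+\mathrm{const},
$$
where $f$ and $b$ correspond to $k=k_i$. The $i$-th summand is smooth on $X$ and is $O(t_{ij}|\log t_{ij}|)$. This gives (1).
Let $\widetilde\omega_j=\omega_j+dd^cu_j(\psi)$. On compact subsets of $Y\setminus Z$, we have $\widetilde\omega_j=\omega_\psi+O(\varepsilon_j)$ with all derivatives.

Now take a point $P$ near $E_i$, and write $k=k_i$, $t=t_{ij}$, $\rho=\rho_i'$. Choose coordinates $(z,w)$ centred at the point of $Z_i$ nearest to $\pi(P)$,
with $Z_i=\{z=0\}$, such that $\omega_\psi$ agrees at the origin with $\omega_{\mathrm{e}}=dd^c(|z|^2+|w|^2)$. Set
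$$
r^2=t+|z(P)|^2,\qquad\lambda=(t/r^2)^{k-1}\leqslant1,\qquad\eta=\omega_{\mathrm e}+t\,dd^cf(|z|^2/t).
$$
The metric $r^{-2}\eta$ is scalar-flat, and it has uniformly bounded geometry on a ball of fixed small radius about $P$. Write $\widetilde\omega_j=\eta+\beta_1+\beta_2+\beta_3$, where
$\beta_1=\omega_\psi-\omega_{\mathrm e}$, where $\beta_2=t^{5/4}dd^cb(|z|^2/t)$, and where $\beta_3$ comes from replacing $|z|^2$ by $\rho$.
On our ball, the function $\log(\rho/|z|^2)$ is smooth, and it is $O(r)$ with all derivatives. So, in the $C^2$-norm of $r^{-2}\eta$, we have
$$
r^{-2}\beta_1=O(r),\qquad r^{-2}\beta_2=O(\lambda r^{1/2}),\qquad r^{-2}\beta_3=O(\lambda r).
$$
Thus, for small $r$, the form $\widetilde\omega_j$ is positive at $P$, and Taylor's formula gives
$$
\scal(\widetilde\omega_j)=\scal(\eta+\beta_1)+D\scal_\eta\big(t^{5/4}b(|z|^2/t)\big)+O(\lambda/r).
$$
Next, $\scal(\eta+\beta_1)=\scal(\omega_\psi)+O(\lambda/r)$. This is clear if $\lambda$ is bounded away from zero.
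If $\lambda$ is small, then $r^{-2}(\eta-\omega_{\mathrm e})=O(\lambda)$, so the second difference
$\scal(\eta+\beta_1)-\scal(\eta)-\scal(\omega_{\mathrm e}+\beta_1)+\scal(\omega_{\mathrm e})$ is $O(\lambda/r)$. Using \eqref{equation:barrier}, we conclude that at $P$
\begin{equation}
\label{equation:scalar}
\scal(\widetilde\omega_j)-\bar\scal=t^{k-1}r^{1/2-2k}\big(B+O(r^{1/2})\big),
\end{equation}
where $\bar\scal=\scal(\omega_\psi)$, and $B$ lies between two positive constants.

The right-hand side of \eqref{equation:scalar} is positive on a fixed neighbourhood of $E_i$. The function $|z|^{1/2-2k}$ is locally integrable on $\C^k$, and the region $\{\rho\leqslant t\}$ has volume $O(t^k)$.
Hence $\bar\scal_j=\bar\scal+O(\varepsilon_j)$, and (2) follows.

\emph{Step 3: the energy.}
By the same bounds and dominated convergence, the measures $\varepsilon_j^{-1}(\scal(\widetilde\omega_j)-\bar\scal)\widetilde\omega_j^3$ converge in total variation to $F\omega_\psi^3$.
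Here $F$ is the integrable function that equals $D\scal_{\omega_\psi}(\Gamma)$ off $Z$, where
$$
\Gamma=\sum_i\frac{a_i}{c_{k_i}}\Big(\Gamma_{k_i}(\rho_i')+\mathrm{const}\cdot(\rho_i')^{9/4-k_i}\Big).
$$
Apply Green's formula outside thin tubes around the $Z_i$. In the limit, only the third normal derivatives of $\Gamma_{k_i}(|z|^2)$ contribute.
So $D\scal_{\omega_\psi}(\Gamma)=F+\sum a_i\delta_{Z_i}$ as distributions.
Since $\omega_\psi$ is cscK, the operator $D\scal_{\omega_\psi}$ is self-adjoint and kills $\mathfrak h_{\omega_\psi}$. Therefore, for every $h\in\mathfrak h_{\omega_\psi}$,
\begin{equation}
\label{equation:limit}
\frac1{\varepsilon_j}\int_Xh\big(\bar\scal_j-\scal(\widetilde\omega_j)\big)\widetilde\omega_j^3\longrightarrow-\int_YhF\omega_\psi^3=\sum_ia_i\int_{Z_i}h\,\omega_\psi^{3-k_i}.
\end{equation}

Join $0$ to $\psi$ by a smooth path $\psi_x$ in $\mathcal P$, and choose the adapted functions smoothly in $x$. All the estimates above are uniform in $x$.
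We have $\partial_xu_j(\psi_x)=\partial_x\psi_x+o(1)$ uniformly on $X$, and $\partial_x\psi_x\in\mathfrak h_{\omega_{\psi_x}}$.
By \eqref{equation:limit}, the functions $\varepsilon_j^{-1}\partial_x\MM_j(u_j(\psi_x))$ converge boundedly to $\partial_x\Psi_{\mathbf a}(\psi_x)$, which gives (3).
For the last assertion, pull back $\omega$ and the adapted functions by the flow of $\nabla h$. The derivative of $\MM_j$ along the resulting path is the Futaki invariant.
\end{proof}

The second lemma is a form of the compactness argument of \cite{BJT}.

\begin{lemma}
\label{lemma:compactness}
Let $\varphi_j$ be bounded $\omega_j$-psh functions such that $\EE_j(\varphi_j)=0$, the distances $d_1(0,\varphi_j)$ are bounded, and $\MM_j(\varphi_j)\leqslant\MM_j(0)+o(1)$.
Then a subsequence converges in $L^1$ to some $\psi\in\mathcal P$.
\end{lemma}

\begin{proof}
Set $\gamma=\sum(k_i-1)\log\rho_i$. We define $\MM_j$ using the smooth volume form $\Omega=e^{-\gamma}\pi^*\omega^3$ on $X$, and $\MM$ using $\omega^3$ on $Y$.
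Then $\MM(0)=0$ and $\MM_j(0)\to\int\gamma\omega^3$.
Since $\Ric\Omega=\pi^*\Ric(\omega^3)-\sum(k_i-1)\theta_i$, there is $N>0$ such that $\eta_j=\Ric\Omega+N\omega_j\geqslant0$ for all $j\gg0$.
Set $\nu_j=(\omega_j+dd^c\varphi_j)^3$. As $\EE_j(\varphi_j)=0$, we have
\begin{equation}
\label{equation:Mabuchi}
\MM_j(\varphi_j)=\int\log\Big(\frac{\nu_j}{\Omega}\Big)\nu_j-\EE_j^{\eta_j}(\varphi_j)-N\int\varphi_j\nu_j.
\end{equation}
The bound on $d_1$ bounds $\int|\varphi_j|\pi^*\omega^3$, and hence $|\sup\varphi_j|$. Also, $\int\varphi_j\nu_j\leqslant\EE_j(\varphi_j)=0$.
So the first term of \eqref{equation:Mabuchi}, the entropy, is bounded.
Passing to a subsequence, we may assume that $\nu_j\to\nu$ weakly, with $\nu$ of finite entropy, and that $\varphi_j\to\psi$ in $L^1$, where $\psi$ is $\omega$-psh on $Y$.

Every K\"ahler potential $\chi$ on $Y$ is $\omega_j$-psh for $j\gg0$. If $\chi>\psi$, then $\chi\geqslant\varphi_j$ for $j\gg0$ by Hartogs' lemma, so $\EE(\chi)=\lim\EE_j(\chi)\geqslant0$.
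Letting $\chi$ decrease to $\psi$, we get $\EE(\psi)\geqslant0$. In particular, $\psi\in\mathcal E^1$ has zero Lelong numbers.
By Skoda's theorem and H\"older's inequality, $e^{-p\psi}\in L^1(\Omega)$ for all $p>0$. By \cite{DK}, it follows that $\int e^{p|\varphi_j-\psi|}\Omega\to\int\Omega$.
Jensen's inequality and the entropy bound now give $\limsup\int|\varphi_j-\psi|\nu_j\leqslant C/p$, with $C$ independent of $p$.
In the same way, $\int|\chi-\psi|\nu_j\to0$ uniformly in $j$ as $\chi$ decreases to $\psi$. Hence
$$
\int\varphi_j\nu_j\to\int\psi\nu.
$$

For any K\"ahler potential $\chi$ on $Y$, concavity gives $\EE_j(\chi)\leqslant\int(\chi-\varphi_j)\nu_j$. Passing to the limit and approximating, we get
$\EE(\chi)-\int\chi\nu\leqslant-\int\psi\nu$ for all $\chi\in\mathcal E^1$.
So $\EE(\psi)=0$, and $\psi$ maximises $\EE(\chi)-\int\chi\nu$. By \cite{BBGZ}, this means that $\nu=\omega_\psi^3$.

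Finally, set $\eta=\Ric(\omega^3)+N\omega$. For a K\"ahler potential $\chi>\psi$, monotonicity and integration by parts give
$$
\limsup\EE_j^{\eta_j}(\varphi_j)\leqslant\lim\EE_j^{\eta_j}(\chi)=\EE^\eta(\chi)+\int\gamma(\omega_\chi^3-\omega^3).
$$
No integrals over the $E_i$ appear, because $\dim Z_i\leqslant1$. As $\gamma$ is upper semicontinuous, we may let $\chi$ decrease to $\psi$ in this bound.
Since entropy is lower semicontinuous, \eqref{equation:Mabuchi} yields $\liminf\MM_j(\varphi_j)\geqslant\MM(\psi)+\int\gamma\omega^3$.
Thus $\MM(\psi)\leqslant0$, so $\psi$ minimises $\MM$, and $\psi\in\mathcal P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:blow-up}]
Let $T$ be as in \eqref{equation:minimum}, take the $\rho_i$ to be $T$-invariant, and set $u_j=u_j(0)$. The functionals $\MM_j$ are $T_\C$-invariant.
Suppose, after passing to a subsequence, that none of them is coercive. Since $\MM_j$ is bounded below on $d_1$-balls, there are $T$-invariant K\"ahler potentials $\varphi_j'$ with $\EE_j(\varphi_j')=0$ such that
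$$
R_j=d_1(\varphi_j',T_\C\cdot u_j)\geqslant1\qquad\text{and}\qquad\MM_j(\varphi_j')\leqslant\MM_j(u_j)+\varepsilon_j^2R_j.
$$
Moving $\varphi_j'$ by $T_\C$, we may assume that $d_1(\varphi_j',u_j)\leqslant R_j+\frac12$.
As in \cite{DR}, let $\varphi_j$ be the point at distance $1$ from $u_j$ on the geodesic towards $\varphi_j'$. Then
\begin{equation}
\label{equation:far}
d_1(\varphi_j,T_\C\cdot u_j)\geqslant\tfrac12\qquad\text{and}\qquad\MM_j(\varphi_j)\leqslant\MM_j(u_j)+\varepsilon_j^2.
\end{equation}
Lemmas~\ref{lemma:subslope} and \ref{lemma:test} give $\MM_j(u_j)\leqslant\MM_j(0)+o(1)$.
So, by Lemma~\ref{lemma:compactness}, we may assume that $\varphi_j\to\psi$ in $L^1$, where $\psi\in\mathcal P$ is $T$-invariant.
As $\psi$ is continuous, Hartogs' lemma gives $\varphi_j\leqslant u_j(\psi)+o(1)$. Applying Lemmas~\ref{lemma:subslope} and \ref{lemma:test} again, we get
$$
\MM_j(\varphi_j)\geqslant\MM_j(u_j(\psi))-o(\varepsilon_j)=\MM_j(u_j)+\varepsilon_j\Psi_{\mathbf a}(\psi)-o(\varepsilon_j).
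$$
Comparing with \eqref{equation:far}, we see that $\Psi_{\mathbf a}(\psi)\leqslant0$. By \eqref{equation:minimum}, we have $\omega_\psi=g^*\omega$ with $g\in T_\C$.
Then $g\cdot u_j\to\psi$ uniformly, so $\varphi_j\leqslant g\cdot u_j+o(1)$. Both potentials have energy zero, so $d_1(\varphi_j,g\cdot u_j)\to0$. This contradicts \eqref{equation:far}.
\end{proof}

\begin{corollary}
\label{corollary:two}
Let $Z=Z_1\sqcup Z_2$, and let $K\subset G$ be a compact group that preserves $\omega$, $Z_1$ and $Z_2$.
Suppose that $\mathfrak h_\omega^K=\mathbb Rh$, where $\nabla h$ is tangent to $Z$, and $h$ is negative on $Z_1$ and positive on $Z_2$. Then $X$ admits a cscK metric.
\end{corollary}

\begin{proof}
The functional $\mu_{\mathbf a}$ is $K$-invariant, so it vanishes when $\mu_{\mathbf a}(h)=0$. This happens for one ratio $a_1/a_2$, and $\mu_{\mathbf a}(h)$ changes sign there.
By Lemma~\ref{lemma:test} and the intermediate value theorem, there are classes $\alpha_j$ that shrink in this direction and satisfy $\Fut_{\alpha_j}(\nabla h)=0$.
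Their Futaki characters are $K$-invariant, so they vanish, and Theorem~\ref{theorem:blow-up} applies.
\end{proof}

\subsection{Family \No2.26}
Here $X$ is the blow-up of the quintic del Pezzo threefold $V_5$ along a line.
The threefold $V_5$ is K\"ahler--Einstein, $\Aut(V_5)=\mathrm{PGL}_2$, and the lines on it form two orbits \cite{Book,CPS}.
If $\Aut(X)$ is reductive, then the stabiliser of the line is the normaliser of a maximal torus. Hence $\Fut_X\equiv0$.
Choose a K\"ahler--Einstein metric invariant under the subgroup $\mathrm O(2)$ of this stabiliser.
It is balanced, because $\mathrm O(2)$ fixes no non-zero vector of $\mathfrak{so}(3)$. By Theorem~\ref{theorem:blow-up}, the threefold $X$ is cscK.

\subsection{Family \No3.14}
Here $X$ is the blow-up of $\PP^3$ along a smooth cubic curve $Z_1\subset\{x_3=0\}$ and the point $Z_2=[0:0:0:1]$.
Put $Z_1$ in Hesse form, and let $\omega$ be the Fubini--Study metric.
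Let $K$ be generated by the rotations of $x_3$ and by the Heisenberg group of order $27$, which preserves $Z_1$ and acts irreducibly on $x_0,x_1,x_2$.
Then $\mathfrak h_\omega^K$ is spanned by $h=|x_3|^2/|x|^2-\frac14$. Its gradient vanishes on $Z$, and it takes the values $-\frac14$ on $Z_1$ and $\frac34$ on $Z_2$.
By Corollary~\ref{corollary:two}, the threefold $X$ is cscK.

\subsection{Family \No4.5}
Here $X$ is the blow-up of $\PP^1\times\PP^2$ along the curves
$$
Z_1=\big\{([u^2:v^2],[u:v:0])\big\}\qquad\text{and}\qquad Z_2=\PP^1\times\{[0:0:1]\}.
$$
Let $\omega$ be a product of Fubini--Study metrics. Let $K$ be generated by the compact diagonal two-torus preserving $Z_1$ and by the involution induced by $u\leftrightarrow v$.
Then $\mathfrak h_\omega^K$ is spanned by $h=|x_2|^2/|x|^2-\frac13$, where $[x_0:x_1:x_2]$ are the coordinates on $\PP^2$.
Its gradient vanishes on $Z$, and it takes the values $-\frac13$ on $Z_1$ and $\frac23$ on $Z_2$. Again, $X$ is cscK.

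\subsection{Family \No5.2}
Let $Y$ be the blow-up of $\PP^3$ along the lines $\{x_2=x_3=0\}$ and $\{x_0=x_1=0\}$, with exceptional divisors $E_1$ and $E_2$. This toric threefold is K\"ahler--Einstein.
The threefold $X$ is the blow-up of $Y$ along the two torus-invariant fibres of $E_1$ over the first line. Let $F_1$ and $F_2$ be the new exceptional divisors, let $H$ be the class of a plane, and set
$$
\alpha(a,b,t)=\pi^*(H-aE_1-bE_2)-t(F_1+F_2).
$$
By \cite[Corollary~B]{BJT}, this class contains an extremal metric whenever $t>0$ and $(a,b,t)$ is close enough to $(\frac14,\frac14,0)$.

The class is invariant under $x_0\leftrightarrow x_1$ and $x_2\leftrightarrow x_3$. So its Futaki character on the torus is determined by the value $\phi(a,b,t)$ on $\mathrm{diag}(1,1,-1,-1)$.
The function $\phi$ is computed from the moment polytope. It is therefore rational and continuous up to $t=0$, where it is the Futaki invariant of $Y$.
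Swapping the two lines gives $\phi(b,a,0)=-\phi(a,b,0)$. Moreover, $\phi(a,b,0)$ is not identically zero, by Lemma~\ref{lemma:test} applied to $Y\to\PP^3$ with unequal weights.
Choose $(a,b)$ near $(\frac14,\frac14)$ with $\phi(a,b,0)\ne0$. For small $t>0$, the function $\phi$ has a zero on the segment from $(a,b,t)$ to $(b,a,t)$.
The extremal metric in the corresponding class is cscK.

\section{Existence via Chow stability}
\label{section:Chow}

In this section, $L$ is a very ample line bundle on a smooth Fano threefold $Y$, and $c_1(L)$ contains a cscK metric $\omega$.
We assume that $\Aut^0(Y)$ is semisimple or trivial, and we now write $G$ for its universal cover.
The threefold $X$ is the blow-up of a smooth irreducible curve $C\subset Y$, whose Chow form in the embedding by $L$ is denoted by $R_C$.
We call $C$ \emph{polystable} if the orbit $G\cdot R_C$ is closed, and \emph{stable} if, in addition, the stabiliser is finite.

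\begin{proposition}
\label{proposition:Chow}
If $C$ is polystable and $\Fut_X\equiv0$, then $X$ admits a cscK metric. In particular, this holds if $C$ is stable.
\end{proposition}

\begin{proof}
Let $\Psi(g)$ be the value of $\Psi_1$ at the potential of $g^*\omega$. Then $\Psi(g)=c\log\|g\cdot R_C\|+O(1)$ for some $c>0$.
Indeed, for a Fubini--Study form this follows from Zhang's formula for the Chow norm \cite{Zhang}, applied to $C$ and to the $G$-invariant variety $Y$, and changing the form changes $\Psi$ by a bounded function.
If $g'$ fixes $R_C$, then $\Psi(gg')-\Psi(g)$ does not depend on $g$, and defines a bounded additive character of the stabiliser. So it is zero.
Thus $\Psi$ descends to a proper function on the closed orbit, bounded from below. A minimum point gives a balanced metric, and we apply Theorem~\ref{theorem:blow-up}.
\end{proof}

We recall two results of Mumford \cite[Theorems~4.12 and 4.15]{Mum}.
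A non-degenerate smooth curve of degree $d$ in $\PP^n$ is Chow stable for $\mathrm{SL}_{n+1}$ if its projections to $\PP^r$, for $1\leqslant r<n$, are all cycles of degree greater than $rd/n$.
This applies to curves of genus $g\geqslant1$ embedded by complete linear systems of degree at least $2g+1$.

\begin{lemma}
\label{lemma:span}
Suppose that $C$ is Chow stable in its linear span $\Lambda\simeq\PP^n$, and that $\Lambda$ is a $G$-semistable point of the Grassmannian.
Suppose also that for every non-trivial one-parameter subgroup of $G$, the weight $0$ has multiplicity at most $n$ in $H^0(Y,L)$. Then $C$ is stable.
\end{lemma}

\begin{proof}
Let $\lambda$ be a non-trivial one-parameter subgroup of $G$, and let $w(\cdot,\lambda)$ be the Hilbert--Mumford weight.
Conjugating $\lambda$ inside its parabolic subgroup of $\mathrm{SL}(H^0(Y,L))$ does not change weights, so we may assume that it preserves $\Lambda$.
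Splitting its action on the cone over $\Lambda$ into a scalar part and a traceless part $\lambda_0$, we get
$$
w(C,\lambda)=\frac{2\deg C}{n+1}\,w(\Lambda,\lambda)+w(C,\lambda_0).
$$
Both terms are non-negative. If both vanish, then $\lambda$ acts trivially on a subspace of dimension $n+1$, which is excluded.
\end{proof}

\subsection{Families \No2.5, \No2.10, \No2.11, \No2.16, \No2.19, \No3.6, \No3.11}
Each of these threefolds is the blow-up of a smooth curve in a smooth cubic threefold, a smooth intersection of two quadrics in $\PP^5$, or a smooth member of Family \No2.25.
These three kinds of threefolds are K\"ahler--Einstein and have finite automorphism groups \cite{Book}. So $X$ is cscK by Proposition~\ref{proposition:Chow}, or already by \cite{BJT}.

\subsection{Families \No2.9, \No2.12, \No2.13, \No2.15, \No2.17}
In Families \No2.9, \No2.12 and \No2.15, we have $Y=\PP^3$ and $d=\deg C\in\{6,7\}$. As $-K_X$ is ample, no line meets $C$ in a scheme of length at least $4$.
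So $C$ is non-degenerate, its projections to $\PP^1$ have degree at least $d-3>d/3$, and its projections to $\PP^2$ have degree at least $d-1>2d/3$.

In Families \No2.13 and \No2.17, the threefold $Y$ is a smooth quadric, and $C$ is a sextic of genus $2$ or a quintic of genus $1$.
Such curves do not lie on quadric surfaces, so $C$ is embedded in $\PP^4$ by a complete linear system.

In all five cases, $C$ is stable by Mumford's results, and $X$ is cscK.

\subsection{Families \No2.14, \No2.23, \No3.7}
In these families, $C$ is an elliptic normal curve, so it is Chow stable in its span $\Lambda\simeq\PP^n$.

In Families \No2.14 and \No3.7, the threefold $Y$ is $V_5\subset\PP^6$ or the flag threefold in $\PP^7$, and $C=Y\cap\Lambda$ is a transverse intersection, with $n=4$ or $n=5$, respectively.
A general line in the Grassmannian gives a pencil of hyperplane sections of a del Pezzo surface, and such a pencil has singular members.
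So the non-transverse subspaces contain a $G$-invariant divisor, which shows that $\Lambda$ is semistable.
The group $G$ is $\mathrm{SL}_2$ acting on $S^6\C^2$, or $\mathrm{SL}_3$ acting on $\mathfrak{sl}_3$. The multiplicity of the weight $0$ is at most $1$ or $4$, respectively.

In Family \No2.23, the threefold $Y$ is a smooth quadric and $n=3$. Suppose that $Y\cap\Lambda$ is smooth.
Then $\Lambda$ lies off the dual quadric, so it is semistable. The multiplicity of the weight $0$ is at most $3$.

By Lemma~\ref{lemma:span}, all these threefolds are cscK.

\subsection{Family \No2.20}
\label{subsection:2-20}
Here $C$ is a smooth twisted cubic in $V_5$. We recall how these curves are parametrised; see \cite{Sanna}.
Let $W=S^4\C^2$, so that $V_5$ is an $\mathrm{SL}_2$-invariant linear section of $\mathrm{Gr}(2,W)$.
A non-zero quartic lies in a single pencil belonging to $V_5$, unless it is a square, in which case such pencils form a line.
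For $U\in\mathrm{Gr}(2,W)$, the pencils in $V_5$ that meet $U$ therefore form a one-cycle $C_U$, which has degree $3$.
It is a smooth twisted cubic exactly when $U$ contains no non-zero square.
Every smooth twisted cubic is of this form, since the tautological bundle restricts to it as $\mathcal O(-1)\oplus\mathcal O(-2)$.

The map $U\mapsto C_U$ is a non-constant morphism from $\mathrm{Gr}(2,W)$ to the Chow variety. As the Grassmannian has Picard rank one, the morphism is finite, and $C_U$ is polystable if and only if $U$ is.
The pencils containing a square form an invariant divisor, so $U$ is semistable whenever $C_U$ is smooth.
If such a $U$ is not stable, then at some point of $\PP^1$ its two vanishing orders add up to $4$. They must be $(1,3)$, since $U$ contains no fourth power.
A one-parameter subgroup then degenerates $U$ to $U_0=\langle x^3y,xy^3\rangle$, and $U$ is equivalent to $U_0$ exactly when it has two such points.

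The pencil $U_0$ is polystable, it contains no square, and its stabiliser is the normaliser of a torus. So $\Fut_X\equiv0$ when $U=U_0$.
By Proposition~\ref{proposition:Chow}, all members of the family outside Table~\ref{table:exceptions} are cscK.

\subsection{Family \No2.21}
\label{subsection:2-21}
Here $C$ is a rational normal quartic on a smooth quadric $\{q=0\}\subset\PP^4$.
The quadratic forms vanishing on $C$ form the $\mathrm{SL}_2$-module $S^4\C^2\oplus\C$, so we can write $q=(f,c)$ with $f$ a binary quartic.

The $\mathrm{SL}_5$-orbit of $R_C$ is closed, because its stabiliser $H$ acts irreducibly on $\C^5$.
So $C$ is polystable for $\mathrm{SO}(q)$ if and only if $\mathrm{SO}(q)\cdot H$ is closed in $\mathrm{SL}_5$, that is, if and only if $H\cdot q$ is closed.
The identity component of $H$ is the image of $\mathrm{SL}_2$. Hence $C$ is polystable exactly when $f$ has four distinct roots, or has two distinct double roots, or is zero.
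The connected stabiliser is then trivial, or a torus inverted by the Weyl element, or $\mathrm{PGL}_2$, so $\Fut_X\equiv0$.
Thus all members of the family outside Table~\ref{table:exceptions} are cscK.

\subsection{Families \No2.22, \No3.5, \No3.8, \No3.12, \No4.13}
\label{subsection:graphs}
In each of these families, $C$ is the graph $\{(f(p),p)\}$ of a map $f\colon\PP^1\to\PP^1$ of degree $d$, lying on a surface $\PP^1\times\PP^1\subset Y$:
\begin{itemize}
\item in Family \No2.22, the surface is a quadric in $\PP^3$, and $d=3$;
\item in Family \No4.13, it is $\PP^1\times(\text{diagonal})$ in $(\PP^1)^3$, and $d=3$;
\item in Families \No3.5, \No3.8, \No3.12, it is $\PP^1\times(\text{smooth conic})$ in $\PP^1\times\PP^2$, and $d=5,4,3$, respectively.
\end{itemize}
In the first two cases, the members outside Table~\ref{table:exceptions} are K\"ahler--Einstein \cite{CP,Book}.

\begin{lemma}
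\label{lemma:graphs}
Let $Y=\PP^1\times\PP^2$. If $f$ is totally ramified at no point or at two points, then $X$ admits a cscK metric.
\end{lemma}

\begin{proof}
Take $L=H_1+NH_2$, where $H_1$ and $H_2$ are the hyperplane classes and $N\gg0$.
Given a non-trivial one-parameter subgroup $\lambda$ of $\mathrm{SL}_2\times\mathrm{SL}_3$, let $\mathcal C$ be the surface swept out by $C$ in the associated $Y$-bundle over $\PP^1$.
On this bundle $H_1^2=0$, so the Chow weight of $C$ is
$$
L^2\cdot\mathcal C=2Nw_1+N^2w_2,\qquad\text{where}\quad w_1=H_1\cdot H_2\cdot\mathcal C\quad\text{and}\quad w_2=H_2^2\cdot\mathcal C.
$$
The number $w_2$ is the Chow weight of the conic, so $w_2\geqslant0$.

Suppose that $f$ is nowhere totally ramified and that $w_2=0$. Conjugating $\lambda$ inside its parabolic subgroup, we may assume that it preserves the conic.
Then $w_1$ is twice the Hilbert--Mumford weight of the equation $uf_0(x,y)+vf_1(x,y)$ of the graph.
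The resultant of $f_0$ and $f_1$ is a non-zero invariant. So if $w_1\leqslant0$, the limit of this equation is a $\lambda$-invariant form with non-zero resultant, which is $ux^d+vy^d$ in suitable coordinates.
The other monomials divisible by $u$ have weights of one sign, and those divisible by $v$ have weights of the opposite sign.
Hence $f_0$ or $f_1$ is a $d$-th power, a contradiction. Thus $w_1>0$ whenever $w_2=0$.
After moving $\lambda$ into a fixed maximal torus, the pair $(w_1,w_2)$ is given by one of finitely many pairs of rational piecewise linear functions.
It follows that $C$ is stable for $N\gg0$.

If $f$ is totally ramified at two points, we may assume that $f(z)=z^d$. Then $C$ is preserved by a group $\mathrm O(2)$, and $\Fut_X\equiv0$.
The $\mathrm O(2)$-invariant cscK metrics in $c_1(L)$ form one orbit of $\lambda(s)=\mathrm{diag}(s,s^{-2},s)\in\mathrm{SL}_3$.
We have $w_2>0$ for both $\lambda$ and $\lambda^{-1}$, so $\Psi$ has a minimum on this orbit when $N\gg0$.
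By symmetry, the minimising metric is balanced, and Theorem~\ref{theorem:blow-up} applies.
\end{proof}

\section{Non-existence via degenerations}
\label{section:degenerations}

We now rule out the threefolds in Table~\ref{table:exceptions}. The K\"ahler classes that contain an extremal metric form an open set \cite{LS}.
So, if $X$ is cscK and $\Fut_X\equiv0$, then $X$ has a cscK metric in a rational class, and this polarisation is K-polystable \cite{BDL2}.

For smooth degenerations, we use the argument that Abban, Cascini and Cheltsov applied to the non-reductive members of Families \No2.21 and \No3.13 in \cite[\S2]{ACC}.
Most of the degenerations themselves are known from the anticanonical case \cite{Book,SeSp}.

\begin{lemma}
\label{lemma:degeneration}
Let $\mathcal X\to\mathbb A^1$ be a $\Gm$-equivariant family of smooth Fano threefolds with general fibre $X$ and central fibre $X_0\not\simeq X$.
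Suppose that $\Fut_{X_0}\equiv0$, and that the action of $\Aut^0(X)$ extends to a fibrewise action on $\mathcal X$. Then $X$ admits no cscK metric.
\end{lemma}

\begin{proof}
The nef cone is constant in the family \cite{Wis}, so every ample line bundle $L$ on $X$ makes $\mathcal X$ into a test configuration.
It is not a product, and its Donaldson--Futaki invariant is a Futaki invariant of $X_0$, which is zero. So $(X,L)$ is not K-polystable.
The Futaki invariant of a fibrewise vector field is constant in the family, so $\Fut_X\equiv0$. The assertion follows from the remark above.
\end{proof}

\subsection{Families \No2.20, \No2.21, \No2.22, \No3.5, \No3.8, \No3.12, \No4.13}
\label{subsection:smooth-1}
Let $X$ be a member of one of these families that appears in Table~\ref{table:exceptions}. We degenerate the data that define it as follows.
\begin{itemize}
\item In Family \No2.20, the pencil $U$ degenerates to $U_0$.
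\item In Family \No2.21, a one-parameter subgroup of $\mathrm{SL}_2$ takes $(f,c)$ to $(f_0,c)$ with $f_0\in\C x^2y^2$. The determinant is constant, so the limiting quadric is smooth.
\item In the other families, $f$ can be written as a monic polynomial, and $s^df(z/s)\to z^d$ as $s\to0$.
\end{itemize}
Blowing up, we get a smooth equivariant family. Its central fibre satisfies $\Fut_{X_0}\equiv0$, since $\Aut^0(X_0)$ is either $\mathrm{PGL}_2$, or a torus inverted by an automorphism that is trivial on the Picard group.
The group $\Aut^0(X)$ is trivial, except for $f=x^4$ in Family \No2.21, where it is not reductive. By Lemma~\ref{lemma:degeneration}, none of these threefolds is cscK.

\subsection{Families \No2.24 and \No3.10}
\label{subsection:smooth-2}
In Family \No2.24, consider the equivariant family
$$
(u^2+svw)x+(v^2+s\delta uw)y+w^2z=0.
$$
Here $\Aut^0(X_0)\simeq\Gm^2$, and no non-trivial character of this torus is invariant under the simultaneous permutations of $(u,v,w)$ and $(x,y,z)$.

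In Family \No3.10, replace $q$ by $s(xt+xz)$ or by $a(xt+yz)+s^2xz$, respectively.
The group $\Aut^0(X_0)$ is a diagonal torus. It is inverted by the involution $x\leftrightarrow y$, $z\leftrightarrow t$, which preserves each conic.

In all cases $\Fut_{X_0}\equiv0$. By \cite{CPS}, the group $\Aut^0(X)$ is a diagonal torus of smaller dimension than $\Aut^0(X_0)$, possibly trivial, so it acts on every fibre.
By Lemma~\ref{lemma:degeneration}, these threefolds are not cscK.

\subsection{Family \No2.23}
\label{subsection:2-23}
Let $X$ be the blow-up of a smooth quadric $Q\subset\PP^4$ along an elliptic quartic $C$ that lies on a singular hyperplane section.
Since $C$ is a smooth Cartier divisor on this cone, it avoids the vertex. After completing a square, we may assume that
$$
Q=\{x_0x_4+q(x_1,x_2,x_3)=0\}\qquad\text{and}\qquad C=Q\cap\{x_4=x_0^2+q'(x_1,x_2,x_3)=0\}
$$
for quadratic forms $q$ and $q'$. Let $H$ be the hyperplane class, and let $E$ be the exceptional divisor. Up to scaling, the ample classes on $X$ are $L=H-aE$ with $0<a<\frac12$.

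\begin{lemma}
\label{lemma:2-23}
For every rational $a\in(0,\frac12)$, the pair $(X,L)$ has a test configuration with Donaldson--Futaki invariant
$$
-\frac{6a^2(1-2a)^2(2-3a^2)}{1-6a^2+6a^3}<0,
$$
up to a positive factor.
\end{lemma}

\begin{proof}
Let $\mathcal X$ be the blow-up of $Q\times\mathbb A^1_s$ along $\{x_4=x_0^2+s^2q'=0\}$.
This surface is invariant under the action with weights $1,-1,1$ on $x_0,x_4,s$.
The variety $\mathcal X$ is a hypersurface in a $\PP^1$-bundle over $Q\times\mathbb A^1$, and it is normal. The class $\mathcal L=H-aE$ is relatively ample, since the centre is cut out by quadrics.

Compactify the family trivially at infinity, and let $F$ be the class of a fibre. The weights on $\C^5$ add up to zero, so on the quadric bundle we have $H^4=0$ and $H^3\cdot F=2$, and the relative canonical class is $-3H$.
The centre is the complete intersection of divisors $D_1\sim H-F$ and $D_2\sim2H+2F$. Since $D_1D_2=2H^2$, on the blow-up we have $H^3\cdot E=H^2\cdot E^2=0$ and
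$$
H\cdot E^3=-HD_1D_2(D_1+D_2)=-4,\qquad E^4=-D_1D_2(D_1^2+D_1D_2+D_2^2)=-24.
$$
The relative canonical class of the blow-up is $\mathcal K=-3H+E$. This gives
$$
\mathcal L^4=16a^3-24a^4\qquad\text{and}\qquad\mathcal K\cdot\mathcal L^3=-12a^2(1-a).
$$
On $X$, we have $L^3=2(1-6a^2+6a^3)$ and $-K_X\cdot L^2=6-8a$. By \cite{Odaka}, the Donaldson--Futaki invariant is a positive multiple of
$$
\mathcal K\cdot\mathcal L^3+\frac34\cdot\frac{-K_X\cdot L^2}{L^3}\,\mathcal L^4=-12a^2(1-a)+\frac{6a^3(3-4a)(2-3a)}{1-6a^2+6a^3},
$$
which factors as stated.
\end{proof}

Since $\Aut(X)$ is finite \cite{CPS}, it follows that $X$ has no cscK metric in any K\"ahler class.

\section{Estimates of the stability threshold}
\label{section:3-2}

For a prime divisor $F$ over a Fano variety $X$, let $A_X(F)$ be its log discrepancy, and let $S_X(F)$ be the expected vanishing order of $-K_X$ along $F$.
For a point $P$, let $\delta_P(X)$ be the infimum of $A_X/S_X$ over the divisors whose centre contains $P$.
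Recall that $X$ is K-stable if $A_X(F)>S_X(F)$ for all $F$ \cite[Chapter~1]{Book}.

We use the theorem of Abban and Zhuang \cite[\S3]{AZ}. Let $F$ be a plt divisor over $X$ whose centre contains $P$, let $\Delta_F$ be the different, and let $W^F$ be the refinement of $-K_X$ by $F$. Then
\begin{equation}
\label{equation:AZ}
\delta_P(X)\geqslant\min\Big\{\frac{A_X(F)}{S_X(F)},\ \inf_{O\mapsto P}\delta_O\big(F,\Delta_F;W^F\big)\Big\},
\end{equation}
and the same inequality can be applied again on $F$. Moreover, if equality holds, the first term is larger than the second, and $\delta_P(X)$ is computed by a divisor,
then the centre of this divisor on the model extracting $F$ is not contained in $F$.
We also use the following observation. For a linear series on $\PP^1$ spanned by monomials, the expected vanishing order at a point of $\Gm$ is at most that at $0$, and at most that at $\infty$, by semicontinuity.

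\subsection{Family \No3.2}
Let $X$ be a smooth member of this family. We recall its geometry from \cite[\S3]{BL}.
There is a conic bundle $X\to\PP^1\times\PP^1$. Its compositions with the two projections are fibrations into normal cubic surfaces $A$ and into surfaces $B$ of degree $6$.
There is a surface $D\simeq\PP^1\times\PP^1$ on which $D$, $A$, $B$ have degrees $(-1,-1)$, $(1,0)$, $(0,2)$, and we have
$$
-K_X\sim D+2A+B,\qquad(-K_X)^3=14.
$$
The nef cone is spanned by $A$, $B$ and $2D+2A+B$. For $0\leqslant i\leqslant2$ and $0\leqslant j\leqslant1$, set $d(i,j)=\min\{1,2-i,2-2j\}$.
Then the Zariski decomposition of $-K_X-iA-jB$ has negative part $(1-d(i,j))D$. The polytope
$$
\Pi=\big\{(i,j,k)\ :\ i\geqslant0,\ j\geqslant0,\ 0\leqslant k\leqslant d(i,j)\big\}
$$
has slices $[0,2-k]\times[0,1-\frac k2]$ for $0\leqslant k\leqslant1$. So its volume is $\frac76$, and its barycentre is $(\frac{45}{56},\frac{45}{112},\frac{11}{28})$.

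\begin{lemma}
\label{lemma:3-2}
The threefold $X$ is K-stable.
\end{lemma}

\begin{proof}
Suppose that $A_X(\mathcal F)\leqslant S_X(\mathcal F)$ for a prime divisor $\mathcal F$ over $X$.
By \cite[Lemmas~6.1 and 6.2]{BL}, we have $\delta_P(X)>1$ if $P\in D$, and also if the cubic surface through $P$ is smooth along the conic through $P$.
The cubic surfaces have only finitely many singular points in total. So the centre of $\mathcal F$ lies in a conic $A\cap B$ along which $A$ is not smooth, and it contains a point $P\notin D$.

\emph{Case 1: the conic is a pair of distinct lines $\ell_1+\ell_2$, with $P\in\ell_1$.}
By \cite[Lemma~3.5]{BL}, the surface $B$ is the smooth toric del Pezzo surface of degree $6$.
The divisor $D|_B$ consists of two opposite sides of its hexagon of lines, and $\ell_1$, $\ell_2$ are two of the other sides.
The positive part of $-K_X-jB$ restricts to $-K_B-(1-d(0,j))D|_B$, whose polygon is symmetric about the origin.
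Hence $S(W^B;\ell_1)=S(W^B;\ell_2)=1$. After refining by $\ell_1$, the expected vanishing order is $1$ at $\ell_1\cap\ell_2$, and so it is at most $1$ at $P$.
Thus $\delta_P(B;W^B)\geqslant1$. As $S_X(B)<1$ and the centre of $\mathcal F$ lies in $B$, this contradicts \eqref{equation:AZ} and its equality case.

\emph{Case 2: the conic is a double line $2\ell$.}
Let $a$ and $b$ be the coordinates on the base that define $A$ and $B$. Near $\ell$, the threefold $X$ is given by
$$
y_0^2+aq_1(y_1,y_2)+bq_2(y_1,y_2)+(\text{terms of higher order in $a,b$})=0.
$$
The quadratic forms $q_1$ and $q_2$ have no common zero, because $X$ is smooth. Let $F$ be the exceptional divisor of the blow-up with weights $(1,2,2)$ on $(y_0,a,b)$.
It is plt, and $A_X(F)=3$. We have $F\simeq\PP^1_{a:b}\times\ell$ and $\Delta_F=\frac12R$, where $R=\{aq_1+bq_2=0\}$ is a section of $F\to\ell$.

Let $y$ be a coordinate on $\ell$ with a zero at $P$ and a pole at $D\cap\ell$.
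For integers $i,j\geqslant0$, the sections in $a^ib^jH^0(-mK_X-iA-jB)$ vanish to order at least $2(i+j)$ along $F$.
Their leading terms lie in the span of the monomials $a^ib^jy^k$ with $(i,j,k)\in m\Pi$.
Asymptotically they fill this span, since the positive parts above have degree $d$ on $\ell$ and, when they are big, have augmented base locus inside $D$.
These leading terms thus account for $\frac76m^3+o(m^3)$ dimensions. This is asymptotically half of $h^0(-mK_X)$, which is the share of the even vanishing orders along $F$.
So the $S$-invariants of $W^F$ can be computed from the monomial series with polytope $\Pi$. Setting $\Phi=\{a=0\}$ and $\Sigma=\{y=0\}$ on $F$, we get
$$
S_X(F)=2\Big(\frac{45}{56}+\frac{45}{112}\Big)<3,\qquad S(W^F;\Phi)=\frac{45}{56},\qquad S(W^F;\Sigma)=\frac{11}{28}.
$$
We claim that $\delta_O(F,\frac12R;W^F)\geqslant1$ at every point $O$ of the fibre $\Sigma$ over $P$.

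If $O\notin\Phi$, we refine by $\Sigma$, which is transverse to $R$. The expected vanishing order at $O$ is at most $\frac{45}{112}<\frac12$, and the claim follows.
If $O\in\Phi$ and $R$ is not tangent to $\Phi$ at $O$, we refine by $\Phi$. The expected vanishing order at $O$ is then $\frac{11}{28}<\frac12$.

In the remaining case, $R$ is simply tangent to $\Phi$ at $O$, because $R\cdot\Phi=2$.
Let $\Theta$ be the exceptional curve of the blow-up of $O$ with weights $(2,1)$ on $(a/b,y)$. Then
$$
A_{F,\frac12R}(\Theta)=2\qquad\text{and}\qquad S(W^F;\Theta)=2\cdot\frac{45}{56}+\frac{11}{28}=2.
$$
The different on $\Theta$ has coefficient $\frac12$ at the two points where $\Theta$ meets the strict transforms of $\Sigma$ and $R$, and it is zero elsewhere.
The expected vanishing order is $\frac{45}{56}<1$ at the point on the strict transform of $\Phi$.
It is $\frac{11}{56}<\frac12$ at the point on the strict transform of $\Sigma$, and hence at most $\frac{11}{56}$ at all other points. This proves the claim.

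The centre of $\mathcal F$ on the weighted blow-up of $X$ lies in $F$. So we again contradict \eqref{equation:AZ} and its equality case.
\end{proof}

Hence $X$ is K\"ahler--Einstein by \cite{CDS}, which completes the proof of the Main Theorem.

\begin{thebibliography}{99}

\bibitem{ACC} H.~Abban, P.~Cascini, I.~Cheltsov, \emph{A Matsushima theorem for K-polystable polarised smooth Fano threefolds}, arXiv:2604.20440.

\bibitem{AZ} H.~Abban, Z.~Zhuang, \emph{K-stability of Fano varieties via admissible flags}, Forum Math. Pi \textbf{10} (2022).

\bibitem{Book} C.~Araujo, A.-M.~Castravet, I.~Cheltsov, K.~Fujita, A.-S.~Kaloghiros, J.~Martinez-Garcia, C.~Shramov, H.~S\"u\ss, N.~Viswanathan, \emph{The Calabi problem for Fano threefolds}, Cambridge University Press, 2023.

\bibitem{AP} C.~Arezzo, F.~Pacard, \emph{Blowing up K\"ahler manifolds with constant scalar curvature II}, Ann. of Math. \textbf{170} (2009).

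\bibitem{BL} G.~Belousov, K.~Loginov, \emph{K-stability of Fano threefolds of rank 3 and degree 14}, arXiv:2403.03700.

\bibitem{BL2} G.~Belousov, K.~Loginov, \emph{K-stability of Fano threefolds of rank 4 and degree 24}, Eur. J. Math. \textbf{9} (2023).

\bibitem{BB} R.~Berman, B.~Berndtsson, \emph{Convexity of the K-energy on the space of K\"ahler metrics and uniqueness of extremal metrics}, J. Amer. Math. Soc. \textbf{30} (2017).

\bibitem{BBGZ} R.~Berman, S.~Boucksom, V.~Guedj, A.~Zeriahi, \emph{A variational approach to complex Monge--Amp\`ere equations}, Publ. Math. IH\'ES \textbf{117} (2013).

\bibitem{BDL1} R.~Berman, T.~Darvas, C.~Lu, \emph{Convexity of the extended K-energy and the large time behavior of the weak Calabi flow}, Geom. Topol. \textbf{21} (2017).

\bibitem{BDL2} R.~Berman, T.~Darvas, C.~Lu, \emph{Regularity of weak minimizers of the K-energy and applications to properness and K-stability}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{53} (2020).

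\bibitem{BJT} S.~Boucksom, M.~Jonsson, A.~Trusiani, \emph{Weighted extremal K\"ahler metrics on resolutions of singularities}, arXiv:2412.06096.

\bibitem{CDF} I.~Cheltsov, E.~Denisova, K.~Fujita, \emph{K-stable smooth Fano threefolds of Picard rank two}, arXiv:2210.14770.

\bibitem{CFKO} I.~Cheltsov, K.~Fujita, T.~Kishimoto, T.~Okada, \emph{K-stable divisors in $\PP^1\times\PP^1\times\PP^2$ of degree $(1,1,2)$}, Nagoya Math. J. \textbf{251} (2023).

\bibitem{CFKP} I.~Cheltsov, K.~Fujita, T.~Kishimoto, J.~Park, \emph{K-stable Fano 3-folds in the families 2.18 and 3.4}, preprint, 2023.

\bibitem{CP} I.~Cheltsov, J.~Park, \emph{K-stable Fano threefolds of rank 2 and degree 30}, Eur. J. Math. \textbf{8} (2022).

\bibitem{CPS} I.~Cheltsov, V.~Przyjalkowski, C.~Shramov, \emph{Fano threefolds with infinite automorphism groups}, Izv. Math. \textbf{83} (2019).

\bibitem{CC} X.~Chen, J.~Cheng, \emph{On the constant scalar curvature K\"ahler metrics I, II}, J. Amer. Math. Soc. \textbf{34} (2021).

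\bibitem{CDS} X.~Chen, S.~Donaldson, S.~Sun, \emph{K\"ahler--Einstein metrics on Fano manifolds I--III}, J. Amer. Math. Soc. \textbf{28} (2015).

\bibitem{Dar} T.~Darvas, \emph{The Mabuchi geometry of finite energy classes}, Adv. Math. \textbf{285} (2015).

\bibitem{DR} T.~Darvas, Y.~Rubinstein, \emph{Tian's properness conjectures and Finsler geometry of the space of K\"ahler metrics}, J. Amer. Math. Soc. \textbf{30} (2017).

\bibitem{DK} J.-P.~Demailly, J.~Koll\'ar, \emph{Semi-continuity of complex singularity exponents and K\"ahler--Einstein metrics on Fano orbifolds}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{34} (2001).

\bibitem{Den} E.~Denisova, \emph{On K-stability of $\PP^3$ blown up along the disjoint union of a twisted cubic curve and a line}, preprint, 2022.

\bibitem{GZ} V.~Guedj, A.~Zeriahi, \emph{Degenerate complex Monge--Amp\`ere equations}, European Mathematical Society, 2017.

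\bibitem{He} W.~He, \emph{On Calabi's extremal metric and properness}, Trans. Amer. Math. Soc. \textbf{372} (2019).

\bibitem{IP} V.~Iskovskikh, Yu.~Prokhorov, \emph{Fano varieties}, Encyclopaedia Math. Sci. \textbf{47}, Springer, 1999.

\bibitem{LS} C.~LeBrun, S.~Simanca, \emph{Extremal K\"ahler metrics and complex deformation theory}, Geom. Funct. Anal. \textbf{4} (1994).

\bibitem{Lich} A.~Lichnerowicz, \emph{G\'eom\'etrie des groupes de transformations}, Dunod, 1958.

\bibitem{Mat} Y.~Matsushima, \emph{Sur la structure du groupe d'hom\'eomorphismes analytiques d'une certaine vari\'et\'e k\"ahl\'erienne}, Nagoya Math. J. \textbf{11} (1957).

\bibitem{MY} Z.~Miao, B.~Yang, \emph{Scalar curvature of blow-ups of compact K\"ahler manifolds along complex submanifolds}, arXiv:2608.22410.

\bibitem{Mum} D.~Mumford, \emph{Stability of projective varieties}, Enseign. Math. \textbf{23} (1977).

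\bibitem{Odaka} Y.~Odaka, \emph{A generalization of the Ross--Thomas slope theory}, Osaka J. Math. \textbf{50} (2013).

\bibitem{Sanna} G.~Sanna, \emph{Rational curves and instantons on the Fano threefold $Y_5$}, PhD thesis, SISSA, 2014.

\bibitem{SeSp} L.~Sektnan, C.~Spotti, \emph{Extremal metrics on the total space of destabilising test configurations}, arXiv:2110.07496.

\bibitem{ST} L.~Sektnan, C.~Tipler, \emph{On the Futaki invariant of Fano threefolds}, arXiv:2307.02258.

\bibitem{SS} R.~Seyyedali, G.~Sz\'ekelyhidi, \emph{Extremal metrics on blowups along submanifolds}, J. Differential Geom. \textbf{114} (2020).

\bibitem{Tian} G.~Tian, \emph{On Calabi's conjecture for complex surfaces with positive first Chern class}, Invent. Math. \textbf{101} (1990).

\bibitem{Wis} J.~Wi\'sniewski, \emph{Rigidity of the Mori cone for Fano manifolds}, Bull. Lond. Math. Soc. \textbf{41} (2009).

\bibitem{Zhang} S.~Zhang, \emph{Heights and reductions of semi-stable varieties}, Compositio Math. \textbf{104} (1996).

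\end{thebibliography}

\end{document}
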